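\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{fullpage}
\usepackage{mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cl}{\mathbf{cl}}
\newcommand{\wdom}{\mathbf{wd}}
\newcommand{\sdom}{\mathbf{sd}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\title{A Simple Algorithm for\\ Non-uniformly Stable Common Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kamiyama proved that, given two matroids and preferences with ties,
one can decide in polynomial time whether a non-uniformly stable
common independent set exists, and find one when it does.
We give a short proof of this theorem that uses only the basic
properties of closures and circuits.
Our algorithm is deferred acceptance in which ties are broken by counting
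rejections. It makes $O(n^3)$ independence tests on a ground set of size $n$.
\end{abstract}

\section{Introduction}

When two groups of agents rank each other strictly,
the deferred acceptance algorithm of Gale and Shapley~\cite{GaleS62}
always finds a stable matching.
With ties, there is more than one way to define stability.
Super-stability forbids an unmatched pair in which neither agent would
lose by switching to the other.
Strong stability forbids such a pair only if one of the two would gain.
Matchings with these properties need not exist, and
Irving~\cite{Irving94} showed how to decide their existence in polynomial time.
Kamiyama~\cite{KamiyamaNU} did the same for non-uniform stability,
where the input specifies, pair by pair, which of the two requirements applies.

Fleiner~\cite{Fleiner03} extended the theory for strict preferences
from matchings to common independent sets of two matroids.
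For preferences with ties, Kamiyama gave polynomial-time algorithms
for super-stability with two matroids~\cite{KamiyamaSuper},
for many-to-one strong stability with a matroid constraint~\cite{KamiyamaStrong},
and finally for non-uniform stability with two matroids~\cite{Kamiyama26}.
To our knowledge, the proof in \cite{Kamiyama26} is the only previous
proof of the last result.
Its algorithm repeatedly forms two direct sums of minors, solves a matroid
intersection problem on them, and deletes the minimal minimizer
in Edmonds' min-max formula.
The hard part is to show that no deleted element lies in a stable solution.
This takes a long case analysis with circuit elimination and
cycles in exchange graphs.

In this paper, we prove the theorem of \cite{Kamiyama26} with a
different algorithm, which needs no minors, no matroid intersection
theorem or subroutine, and no exchange graphs.
One side proposes a greedy base, and the other side rejects a worst element
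of a circuit.
A rejection inside a tie may be a mistake, and we make no attempt to
avoid such mistakes.
Instead, an element subject to strong stability may be proposed again,
and each rejection raises its \emph{level}.
Within a tie, the proposing side prefers low levels and
the rejecting side prefers high levels.
The analysis is one counting argument.
If an element of a stable solution $J$ is rejected at level $\ell$, then
each of the levels $0,1,\dots,\ell$ occurs in $J$.
Hence an element rejected at level $n$, the size of the ground set,
can be deleted safely.

Several ingredients come from earlier work.
Greedy proposals and the description of stability by domination are
due to Fleiner~\cite{Fleiner03}.
Rejecting from the fundamental circuit of a blocking element, giving priority
within a tie to the elements subject to super-stability, and
our test for non-existence are adapted from \cite{KamiyamaStrong,Kamiyama26}.
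Kir\'aly~\cite{Kiraly11} and Kavitha~\cite{Kavitha14} promoted rejected proposers
in order to find large weakly stable matchings and large popular matchings.
Levels, and arguments based on an unoccupied level, are familiar from
push-relabel and auction algorithms for
matroids~\cite{BlikstadT24,FrankM12,FujishigeZ95,ShigenoI95}.
The closest of these algorithms to ours is the matroid intersection auction of
Huang and Kobayashi~\cite{HuangK26}, which raises the price of a cheapest element
of a circuit, and which they relate to Fleiner's algorithm.
What we add is that a rule of this kind, applied inside the ties of
given preferences, decides non-uniform stability exactly,
together with the invariant in Section~\ref{section:key} that proves it.

\section{Preliminaries}

We abbreviate $X \cup \{e\}$ to $X + e$ and $X \setminus \{e\}$ to $X - e$.

The input is as in \cite{Kamiyama26}.
A set $E$ of $n$ elements is split into two disjoint, possibly empty, parts $E_1,E_2$.
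Each side $S \in \{D,H\}$ has a matroid $\M_S = (E,\I_S)$ in which all singletons
are independent, and a complete transitive relation $\succsim_S$ on $E$.
We write $\succ_S$ for strict preference and $\sim_S$ for indifference.
The matroids are accessed through independence tests, each of which
takes polynomial time.
The members of $\I_D \cap \I_H$ are the \emph{common independent sets}.

\begin{definition}
Let $I$ be a common independent set, and let $e \in E \setminus I$.
The element $e$ \emph{weakly} (resp.\ \emph{strongly}) \emph{blocks $I$ on $\M_S$} if
$I + e \in \I_S$, or if $I + e - f \in \I_S$ for some $f \in I$ with
$e \succsim_S f$ (resp.\ $e \succ_S f$).
It \emph{blocks} $I$ if it weakly blocks $I$ on both matroids and,
in the case $e \in E_2$, also strongly blocks $I$ on at least one of them.
\end{definition}

\begin{definition}
A common independent set is \emph{non-uniformly stable},
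or a \emph{stable set} for short, if it is blocked by no element.
\end{definition}

\subsection{Basics of matroids}

Let $S \in \{D,H\}$.
A \emph{circuit} of $\M_S$ is a minimal dependent set.
The \emph{closure} $\cl_S(X)$ of $X \subseteq E$ consists of the elements
whose addition to $X$ does not increase its rank in $\M_S$.
The following textbook facts are all that we use
(see \cite[Chapter~1]{Oxley11}).
\begin{description}
\item[(M1)]
$X \subseteq \cl_S(X)$. If $X \subseteq \cl_S(Y)$, then $\cl_S(X) \subseteq \cl_S(Y)$.
\item[(M2)]
An element $e \notin X$ lies in $\cl_S(X)$ exactly when some circuit $C$ satisfies
$e \in C \subseteq X + e$.
\item[(M3)]
If $I \in \I_S$ and $I \subseteq \cl_S(X)$, then $|I| \le |X|$.
\item[(M4)]
If $I \in \I_S$ and $I + e \notin \I_S$, then $I + e$ contains a unique circuit
$\mathbb{C}_S(e,I)$. It consists of $e$ and the elements $f \in I$ with
$I + e - f \in \I_S$.
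\end{description}

\subsection{Domination}

For $X \subseteq E$ and $e \in E$, put
$X[\succsim_S e] \coloneqq \{g \in X \mid g \succsim_S e\}$ and
$X[\succ_S e] \coloneqq \{g \in X \mid g \succ_S e\}$.
The sets of elements \emph{weakly} and \emph{strictly dominated} by $X$ on side $S$ are
\begin{equation*}
\wdom_S(X) \coloneqq \{e \in E \mid e \in \cl_S(X[\succsim_S e])\}, \qquad
\sdom_S(X) \coloneqq \{e \in E \mid e \in \cl_S(X[\succ_S e])\}.
\end{equation*}
Both are monotone in $X$, and $X \subseteq \wdom_S(X) \subseteq \cl_S(X)$.
If $X \in \I_S$, then $X \cap \sdom_S(X) = \emptyset$ by (M2).

\begin{lemma} \label{lemma:transitive}
If $X \subseteq \wdom_S(Y)$, then every $e \in E$ satisfies
\begin{equation*}
\cl_S(X[\succsim_S e]) \subseteq \cl_S(Y[\succsim_S e]), \qquad
\cl_S(X[\succ_S e]) \subseteq \cl_S(Y[\succ_S e]).
\end{equation*}
In particular, $\wdom_S(X) \subseteq \wdom_S(Y)$ and $\sdom_S(X) \subseteq \sdom_S(Y)$.
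\end{lemma}
\begin{proof}
Each $g \in X$ lies in the closure of $Y[\succsim_S g]$.
This set is contained in $Y[\succsim_S e]$ if $g \succsim_S e$, and
in $Y[\succ_S e]$ if $g \succ_S e$. Now apply (M1).
\end{proof}

\begin{lemma} \label{lemma:block}
Let $I$ be a common independent set, and let $e \in E \setminus I$.
Then $e$ weakly (resp.\ strongly) blocks $I$ on $\M_S$ if and only if
$e \notin \sdom_S(I)$ (resp.\ $e \notin \wdom_S(I)$).
\end{lemma}
\begin{proof}
If $I + e \in \I_S$, then $e$ blocks $I$ on $\M_S$ in both senses, and $e \notin \cl_S(I)$.
Otherwise, by (M4), $e$ fails to block weakly (resp.\ strongly) exactly when
$\mathbb{C}_S(e,I) - e$ is contained in $I[\succ_S e]$ (resp.\ $I[\succsim_S e]$).
By (M2) and the uniqueness of this circuit, this is equivalent to
$e \in \sdom_S(I)$ (resp.\ $e \in \wdom_S(I)$).
\end{proof}

\begin{lemma} \label{lemma:stable}
Every stable set $J$ satisfies
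\begin{equation*}
E = \wdom_D(J) \cup \sdom_H(J) = \sdom_D(J) \cup \wdom_H(J), \qquad
E_1 \subseteq J \cup \sdom_D(J) \cup \sdom_H(J).
\end{equation*}
\end{lemma}
\begin{proof}
An element violating one of these relations would lie outside $J$, and
it would block $J$ by Lemma~\ref{lemma:block}.
\end{proof}

\section{Algorithm}

The algorithm keeps a set $A \subseteq E$ of available elements and a
non-negative integer $p(e)$, the \emph{level} of $e$, for each $e \in E$.

\subsection{Subroutine}

List the elements of $A$ from best to worst according to $\succsim_D$.
Within a tie, put lower levels first, and break the remaining ties by an
ordering of $E$ that is fixed once and for all.
Let ${\rm Gr}(A,p)$ be the set of elements of $A$ that are not in the
$\M_D$-closure of the set of their predecessors in this list.

\begin{lemma} \label{lemma:greedy}
The set $I \coloneqq {\rm Gr}(A,p)$ has the following properties.
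\begin{description}
\item[(i)]
$I \in \I_D$ and $A \subseteq \wdom_D(I)$.
\item[(ii)]
If an element $f$ is deleted from $A$ or its level is raised,
then the new set ${\rm Gr}(A,p)$ contains $I - f$.
\end{description}
\end{lemma}
\begin{proof}
By (M2), the last element of a circuit of $\M_D$ in $A$ is not in $I$, so $I \in \I_D$.
By (M1) and induction along the list, each initial segment $P$ satisfies
$P \subseteq \cl_D(I \cap P)$.
For the segment ending at $e$, this gives $e \in \wdom_D(I)$.
Statement (ii) holds because no element other than $f$ gains a predecessor.
\end{proof}

The relation $P \subseteq \cl_D(I \cap P)$ also shows that $I$ is the result of
the usual greedy algorithm, which scans the list and
takes each element that preserves independence.

\subsection{Main algorithm}

Algorithm~\ref{alg:main} is the whole procedure.
We say that the element $f$ chosen in an iteration is \emph{rejected}.
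The set $T$ is non-empty because every circuit has at least two elements.
The elements of $E_1$ stay at level $0$ throughout.

\begin{algorithm}[ht]
Set $A \coloneqq E$, and set $p(e) \coloneqq 0$ for all $e \in E$.\\
\While{true}
{
    Set $I \coloneqq {\rm Gr}(A,p)$.\\
    \eIf{$I \notin \I_H$}
    {
        Choose a circuit $C \subseteq I$ of $\M_H$.
    }
    {
        If no element blocks $I$, then return $I$.\\
        Choose an element $b$ that blocks $I$.\\
        If $I + b \in \I_H$, then return {\bf No}.\\
        Set $C \coloneqq \mathbb{C}_H(b,I)$.
    }
    Let $T$ be the set of $\succsim_H$-worst elements of $C \cap I$.\\
    If $T \subseteq E_1$, then choose any $f \in T$.
    Otherwise, choose $f \in T \cap E_2$ of minimum level.\\
    If $f \in E_2$ and $p(f) < n$, then raise $p(f)$ by one.
    Otherwise, delete $f$ from $A$.
}
\caption{Deferred acceptance with levels}
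\label{alg:main}
\end{algorithm}

In the rest of the paper, $A$ and $p$ refer to the values at the start of the
iteration under discussion, and $I,b,C,T,f$ to the objects chosen in it.

\begin{lemma} \label{lemma:time}
Algorithm~\ref{alg:main} halts in polynomial time and makes $O(n^3)$ independence tests.
\end{lemma}
\begin{proof}
Each element is rejected at most $n+1$ times, so there are at most
$n(n+1)+1$ iterations.
In one iteration, the greedy algorithm makes at most $n$ tests.
By Lemma~\ref{lemma:block}, four tests decide whether a given element blocks $I$.
The circuit $C$ is found with at most $n$ tests, by scanning $I$ or $I+b$ and
discarding each element whose removal leaves a dependent set.
The remaining work is sorting and comparison.
\end{proof}

\begin{lemma} \label{lemma:offer}
Let $J$ be a stable set, and consider an iteration in which $J \subseteq A$.
Let $g$ be an element of $I$, or the element $b$ if one is chosen.
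Then $g \in \wdom_H(J)$.
If moreover $g \in E_1 \setminus \sdom_H(J)$, then $g \in J$.
\end{lemma}
\begin{proof}
We have $g \notin \sdom_D(I)$, by the independence of $I$ in $\M_D$ if $g \in I$, and
by Lemma~\ref{lemma:block} if $g = b$.
Since $J \subseteq A \subseteq \wdom_D(I)$, Lemma~\ref{lemma:transitive} gives
$g \notin \sdom_D(J)$.
Both claims now follow from Lemma~\ref{lemma:stable}.
\end{proof}

The next lemma says that deletions are safe.
Its proof is the subject of Section~\ref{section:key}.

\begin{lemma} \label{lemma:key}
Every stable set $J$ satisfies $J \subseteq A$ in every iteration.
\end{lemma}

\section{Correctness}

\begin{lemma} \label{lemma:no}
If Algorithm~\ref{alg:main} returns {\bf No}, then no stable set exists.
\end{lemma}
\begin{proof}
Suppose that $J$ is a stable set, and consider the last iteration.
Lemmas~\ref{lemma:key} and \ref{lemma:greedy}(i) give
$J \subseteq A \subseteq \cl_D(I)$, so $|J| \le |I|$ by (M3).
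On the other hand, $I + b \in \I_H$, and $I + b \subseteq \cl_H(J)$ by
Lemma~\ref{lemma:offer}.
Thus (M3) gives $|I| + 1 \le |J|$, a contradiction.
\end{proof}

This yields the main theorem of \cite{Kamiyama26}.

\begin{theorem}
In polynomial time, and with $O(n^3)$ independence tests,
Algorithm~\ref{alg:main} either finds a non-uniformly stable common independent set of
$\M_D,\M_H$ or correctly reports that there is none.
\end{theorem}
\begin{proof}
A set returned by the algorithm belongs to $\I_D$ by Lemma~\ref{lemma:greedy}(i), and
the algorithm has checked that it belongs to $\I_H$ and that no element blocks it.
Lemmas~\ref{lemma:time} and \ref{lemma:no} give the rest.
\end{proof}

\section{Proof of Lemma~\ref{lemma:key}}
\label{section:key}

Fix a stable set $J$, and put $W \coloneqq E \setminus \sdom_H(J)$.
The independence of $J$ and Lemma~\ref{lemma:stable} give
\begin{equation} \label{eq:W}
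J \subseteq W \subseteq \wdom_D(J).
\end{equation}
In each iteration, and for each integer $k \ge 0$, define
\begin{equation*}
I_k \coloneqq \{e \in I \cap W \mid p(e) \ge k\}, \qquad
G_k \coloneqq I_k \cup \{e \in J \mid p(e) \le k\}.
\end{equation*}
We show by induction that every iteration has the following two properties.
By \eqref{eq:W}, the first of them implies Lemma~\ref{lemma:key}.
\begin{description}
\item[(P1)]
$W \subseteq A$.
\item[(P2)]
$J \subseteq \wdom_H(G_k)$ for all $k \ge 0$.
\end{description}
In the first iteration, $A = E$ and $J \subseteq G_k$ for all $k \ge 0$, so both hold.
From now on, we fix an iteration that satisfies (P1) and (P2) and rejects an element $f$.
Since $J \subseteq A$ in this iteration, Lemma~\ref{lemma:offer} applies to every
element of $C$.
Side $D$ will give an upper bound on $|G_k|$, and side $H$ a lower bound.

\subsection{The proposing side}

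\begin{lemma} \label{lemma:D}
For every $k \ge 0$, we have $|I_k| \le |\{e \in J \mid p(e) \ge k\}|$.
\end{lemma}
\begin{proof}
Put $Y \coloneqq \{e \in J \mid p(e) \ge k\}$ and
$F \coloneqq \cl_D((I \setminus I_k) \cup Y)$.
It is enough to show that $A \subseteq F$, because (M3) then gives
$|I| \le |I| - |I_k| + |Y|$.

Suppose otherwise, and let $e$ be the first element outside $F$ in the
list defining ${\rm Gr}(A,p)$.
The closure of its predecessors is contained in $F$, so $e \in I$.
As $e \notin F$, we even have $e \in I_k$.
Hence $p(e) \ge k$, and $e \in \cl_D(J[\succsim_D e])$ by \eqref{eq:W}.
Each element of $J[\succsim_D e] \subseteq A$ either belongs to $Y$, or has level less
than $k$ and therefore precedes $e$.
In both cases it belongs to $F$.
Thus $e \in F$ by (M1), a contradiction.
\end{proof}

\subsection{The rejecting side}

\begin{lemma} \label{lemma:circuit}
Every $g \in C$ satisfies $g \succsim_H f$ and at least one of the following conditions:
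\begin{equation*}
\text{\rm (a)} \ \ g \in \cl_H(J[\succ_H f]), \qquad
\text{\rm (b)} \ \ g \in J \cap E_1, \qquad
\text{\rm (c)} \ \ f \in E_2 \text{ and } g \in I_{p(f)}.
\end{equation*}
\end{lemma}
\begin{proof}
The element $f$ is worst in $C \cap I$.
If $b$ is chosen, then it weakly blocks $I$ on $\M_H$, so by (M4) it is at least
as good as some element of $C \cap I$.
Hence $f$ is worst in all of $C$.

If $g \succ_H f$, then (a) holds because $g \in \wdom_H(J)$ by Lemma~\ref{lemma:offer}.
If $g \notin W$, then (a) holds because $g \in \sdom_H(J)$.
If $g \in W \cap E_1$, then (b) holds by Lemma~\ref{lemma:offer}.

In the remaining case, $g \sim_H f$ and $g \in W \cap E_2$.
Then $g \in \wdom_D(I)$ by (P1) and Lemma~\ref{lemma:greedy}(i).
If $g$ were $b$, then $C - g \subseteq I[\succsim_H g]$ would also give
$g \in \wdom_H(I)$, and by Lemma~\ref{lemma:block} the element $g \in E_2$ would not block $I$.
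So $g \in I$, and hence $g \in T \cap E_2$.
The rule for choosing $f$ now gives $f \in E_2$ and $p(g) \ge p(f)$, which is (c).
\end{proof}

\begin{lemma} \label{lemma:H}
If $f \in W$, then $f \in E_2$, and $J \subseteq \wdom_H(G_k - f)$ for all
$k$ with $0 \le k \le p(f)$.
\end{lemma}
\begin{proof}
By (M2), we have $f \in \cl_H(C - f)$.
Suppose that $f \in E_1$.
Then $f \in J$ by Lemma~\ref{lemma:offer}.
Every element of $C - f$ satisfies (a) or (b), and so it lies in $\cl_H(J - f)$.
Hence $f \in \cl_H(J - f)$, contrary to $J \in \I_H$.
This proves that $f \in E_2$.

Now let $0 \le k \le p(f)$, and let $g \in C - f$.
In case (a), we have $g \in \cl_H(G_k[\succ_H f])$ by (P2) and Lemma~\ref{lemma:transitive}.
In case (b), we have $g \in G_k$ because $p(g) = 0$.
In case (c), we have $g \in I_{p(f)} \subseteq G_k$.
Since $g \succsim_H f$ and $g \neq f$, in all three cases
$g \in \cl_H((G_k - f)[\succsim_H f])$.
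By (M1), $f$ lies in this closure too, that is, $f \in \wdom_H(G_k - f)$.
Thus $G_k \subseteq \wdom_H(G_k - f)$, and
(P2) and Lemma~\ref{lemma:transitive} give $J \subseteq \wdom_H(G_k - f)$.
\end{proof}

\subsection{The induction step}

{\bf (P1)}
We must show that $f$ is not deleted if $f \in W$.
Let $f \in W$ and $0 \le k \le p(f)$, so that $f \in I_k \subseteq G_k$.
Lemma~\ref{lemma:H} and (M3) give $|J| \le |G_k| - 1$.
Together with Lemma~\ref{lemma:D}, this yields
\begin{equation*}
\begin{split}
|J| < |G_k| & \le
|\{e \in J \mid p(e) \ge k\}| + |\{e \in J \mid p(e) \le k\}| \\
& = |J| + |\{e \in J \mid p(e) = k\}|.
\end{split}
\end{equation*}
So each of the levels $0,1,\dots,p(f)$ occurs in $J$, and therefore $p(f) < |J| \le n$.
Since $f \in E_2$ by Lemma~\ref{lemma:H}, the algorithm keeps $f$ in $A$.

\medskip\noindent
{\bf (P2)}
Let $k \ge 0$, and let $G_k^{\prime}$ be the set $G_k$ of the next iteration.
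No level other than that of $f$ changes, so
$G_k - f \subseteq G_k^{\prime}$ by Lemma~\ref{lemma:greedy}(ii).
If $f \in I_k$, then Lemma~\ref{lemma:H} gives $J \subseteq \wdom_H(G_k^{\prime})$.
If $f \notin I_k$, then it suffices to show that $G_k \subseteq G_k^{\prime}$, and
this is clear unless $f \in J$.
In that case $f \in I \cap W$, so $f \notin I_k$ means that $p(f) < k$.
The new level of $f$ is then at most $k$, and $f \in G_k^{\prime}$.

\medskip
Both properties therefore hold in the next iteration, and Lemma~\ref{lemma:key} is proved.
\qed

\end{document}
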